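\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremcite}{Theorem}
\renewcommand{\thetheoremcite}{\Alph{theoremcite}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\preci}{\stackrel{i}{\prec}}
\newcommand{\precd}{\stackrel{d}{\prec}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Expansive operators and the unilateral shift]{On quasisimilarity of
expansive operators to unilateral shifts: a direct approach}
\author{Claude}
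\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Hilbert space operator with $T^*T\geq I$ which is quasisimilar to
the unilateral shift of multiplicity $N<\infty$. M.~F.~Gamal' proved that
$T^*T-I$ has finite trace, that $\dim(\mathcal M\ominus T\mathcal M)\leq N$ for
all invariant subspaces $\mathcal M$, and that the whole space is spanned by
$\max(N,2)$ invariant subspaces on which $T$ is similar to the simple shift.
Short proofs of these theorems are given, in their original generality. The
structure theory of contractions used in the original proofs is replaced by a
factorization identity and by estimates in finite-dimensional subspaces. An
explicit bound for the trace is obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert spaces in this paper are complex and separable, operators are linear
and bounded, and subspaces are closed. For an operator $T$ on $\HH$, we write
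$\Lat T$ for the set of its invariant subspaces and put
$\mathcal R^\infty(T)=\bigcap_{n\geq0}T^n\HH$. The trace class is denoted by
$\mathfrak S_1$.

Given operators $A$ and $B$, let $\II(A,B)$ consist of the operators $X$ with
$XA=BX$. A \emph{quasiaffinity} is an injective operator with dense range. The
relations $A\preci B$, $A\precd B$ and $A\prec B$ mean that $\II(A,B)$ contains,
respectively, an injective operator, an operator with dense range, and a
quasiaffinity. \emph{Quasisimilarity}, $A\sim B$, means that $A\prec B\prec A$.

An operator $T$ is \emph{expansive} if $T^*T\geq I$. Its \emph{Cauchy dual} is
then $T'=T(T^*T)^{-1}$. The unilateral shift of multiplicity $N$ is denoted by
$S_N$, and $S=S_1$.

K\'erchy \cite{ker07} showed that if the unitary asymptote of an absolutely
continuous contraction contains the bilateral shift, then the invariant
subspaces on which the contraction is similar to $S$ span the space. The
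polynomially bounded case is treated in \cite{gamalpb}. Expansive operators are
the subject of Gamal's paper \cite{gamal}. Its central theorem is the
implication, for expansive $T$ with $N=\dim\ker T^*<\infty$,
\begin{equation}\label{main}
S_N\precd T\quad\Longrightarrow\quad
I-T^*T\in\mathfrak S_1,\quad T\sim S_N,\quad T'\sim S_N
\end{equation}
(\cite[Theorem 4.10]{gamal}; the numbering is that of the arXiv version). From
it Gamal' derives the analogue of K\'erchy's theorem
\cite[Theorems 4.12 and 4.13]{gamal}. A partial converse to \eqref{main}, with
the estimate $\dim(\mathcal M\ominus T\mathcal M)\leq N$, is
\cite[Theorem 4.14]{gamal}. For $N=1$ and $T^*T-I$ of finite rank, this estimate
is contained in the earlier work of Aleman and Malman \cite{am}.

The proof of \eqref{main} in \cite{gamal} first identifies the isometric
asymptote of $T'$. This takes an induction on the multiplicity of an isometry,
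Takahashi's results on injecting shifts into contractions, and Sarason's theorem
on products of unbounded Toeplitz operators. The proof is completed by two
theorems on contractions $R\prec S_N$, one on $\Lat R$ \cite{gamal02} and one on
$I-R^*R$ \cite{gamal08}. The spanning theorems use, in addition, K\'erchy's
theorem and the factorization of unimodular functions due to Bourgain and Hjelle
\cite{bourgain}, \cite{hjelle}. The converse uses the structure and multiplicity
theory of contractions with trace class defect.

Here all four theorems are proved without these tools (Theorems \ref{thmmain},
\ref{thmspan} and \ref{thmconv}). Both quasisimilarities in \eqref{main} are
read off from a single identity, \eqref{key}, and the trace is bounded by
estimating one Gram determinant from both sides. The spanning theorems are
obtained independently of \eqref{main}, from the classical theorems of Szeg\H o,
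Nehari--Page and Douglas--Rudin. The converse follows from a bound for monic
orthogonal polynomials.

Several ingredients are borrowed. The operator $X$ of Lemma \ref{lemx} is
Shimorin's model map \cite{shimorin}; see also \cite[Sec.~4]{lgr} and
\cite[Lemma 2.7]{gamal}. Lemma \ref{lemj} is an instance of the usual extension
of solutions of Toeplitz-type equations; compare \cite{douglas} and
\cite[Lemmas 2.9 and 4.4]{gamal}. The use of $T'$, of adjugate matrices and of
outer determinants comes from \cite{gamal}, as does the last paragraph of the
proof of Theorem \ref{thmconv}. The perturbation in Theorem \ref{thmspan} is a
simplified form of \cite[Lemma 4.7]{gamal}. Ratios of Gram determinants go back
to Szeg\H o \cite{gs}, and traces are estimated along subspaces generated by
cyclic vectors in Voiculescu's proof of the Berger--Shaw theorem \cite{voi}.
Patching with outer functions, as in Lemma \ref{lemapprox}, is also a known
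device; compare \cite{ker07}.

Sec.~2 recalls standard facts and introduces two intertwining operators. The
theorems are proved in Sec.~3. The proof of \eqref{main} depends only on Sec.~2.

We use the following notation. The spaces $L^p$ and $H^p$ are taken with respect
to normalized Lebesgue measure $m$ on the unit circle $\mathbb T$, and
$\chi(\zeta)=\zeta$. Their $\HH$-valued versions are $L^p(\HH)$ and $H^p(\HH)$;
for $\HH=\mathbb C^N$ we write $L^p_N$ and $H^p_N$. The orthogonal projection
onto a subspace $\mathcal M$ is $P_{\mathcal M}$, the projection of $L^2(\HH)$
onto $H^2(\HH)$ is $P_+$, and $P_-=I-P_+$. Multiplication by $\chi$ is $S_N$ on
$H^2_N$ and $U_N$ on $L^2_N$. For a bounded matrix function $\Psi$, the Toeplitz
operator $T_\Psi$ is given by $T_\Psi h=P_+(\Psi h)$. Throughout,
$1\leq N<\infty$; for $N=0$ the hypotheses of the theorems force $\HH=\{0\}$.

\section{General observations}

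The elements of $\II(S_M,S_N)$ are the operators $T_\Phi$, where $\Phi$ is an
$N\times M$ matrix over $H^\infty$. If $M>N$, none of them is injective, because
the columns of $\Phi$ are linearly dependent over the integral domain
$H^\infty$. Let $M=N$ and $\varphi=\det\Phi$. If $T_\Phi$ has dense range, then
$\varphi$ is outer. If $\varphi\not\equiv0$, then
$\clos\Phi H^2_N=\Theta H^2_N$ for an inner $N\times N$ matrix function $\Theta$.
See \cite[Secs.~V.3, V.4, V.6]{nfbk}. Denoting the adjugate matrix by
$\Phi^{\mathrm{Ad}}$, we note that for $\varphi\not\equiv0$
\begin{equation}\label{adj}
\overline\varphi\,\Phi^{-1}=(\overline\varphi/\varphi)\,\Phi^{\mathrm{Ad}}
\quad\text{is bounded on }\mathbb T.
\end{equation}

A contraction $R$ is \emph{absolutely continuous (a.c.)} if it has no nonzero
reducing subspace on which it is a unitary operator with singular spectral
measure. Such an $R$ has an $H^\infty$ functional calculus, with the following
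two properties \cite[Sec.~III.2 and Prop.~III.3.1]{nfbk}. An operator
intertwining a.c.\ contractions $R_1$ and $R_2$ also intertwines $\psi(R_1)$ and
$\psi(R_2)$ for all $\psi\in H^\infty$. If $\psi$ is outer, then $\psi(R)$ is a
quasiaffinity.

For an expansive operator $T$ on $\HH$ we always write
\[
E=\ker T^*,\qquad L=T'^*=(T^*T)^{-1}T^*.
\]
The range $T\HH=T'\HH=\HH\ominus E$ is closed, $LT=I$, $\ker L=E$, and
$TL=I-P_E$. Hence
\begin{equation}\label{ll}
\|x\|^2=\|P_Ex\|^2+\|TLx\|^2\geq\|P_Ex\|^2+\|Lx\|^2\qquad(x\in\HH).
\end{equation}
In particular, $L$ and $T'$ are contractions. When $\dim E=N$, we identify $E$
with $\mathbb C^N$, and so with the constant functions in $H^2_N$.

\begin{lemma}\label{lemx}
Suppose that $T$ is expansive and $\dim E=N$. The formula
\[
Xx=\sum_{n=0}^\infty\chi^nP_EL^nx
\]
defines a contraction $X\colon\HH\to H^2_N$ with dense range, and
\[
XT=S_NX,\quad XL=S_N^*X,\quad Xe=e\ \ (e\in E),\quad
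\ker X=\mathcal R^\infty(T).
\]
\end{lemma}

\begin{proof}
Iterating \eqref{ll} gives $\|X\|\leq1$. The first three equalities follow from
the definition, since $LT=I$, $P_ET=0$ and $LE=\{0\}$. As $XT^ne=\chi^ne$, the
range is dense. If $Xx=0$, then $L^nx=TL^{n+1}x$ for all $n$, so
$x=T^nL^nx\in T^n\HH$ for all $n$. Conversely,
$X\mathcal R^\infty(T)\subset\bigcap_n\chi^nH^2_N=\{0\}$.
\end{proof}

\begin{lemma}\label{lemj}
Suppose that $T$ is expansive and $Y\in\II(S_N,T)$ has dense range. Then $T'$ is
a.c., and $Y$ extends to an operator $J\colon L^2_N\to\HH$ such that
\begin{equation}\label{jj}
J(\overline\psi f)=\psi(T')^*Jf\qquad(\psi\in H^\infty,\ f\in L^2_N).
\end{equation}
\end{lemma}

\begin{proof}
Put $J(\overline\chi^{\,n}h)=L^nYh$ for $h\in H^2_N$ and $n\geq0$. This is
consistent because $LYS_N=Y$. Since $\|L\|\leq1$, the map $J$ extends by
continuity to $L^2_N$, and $JU_N^*=LJ$. Thus $J^*T'=U_NJ^*$, and $J^*$ is
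injective. Only the zero operator intertwines a singular unitary operator with
$U_N$, so $T'$ is a.c. Therefore $J^*\psi(T')=\psi(U_N)J^*$, which is the adjoint
of \eqref{jj}.
\end{proof}

\section{Expansive operators intertwined with a shift of finite multiplicity}

\subsection{Preliminaries}

This subsection is needed only for Theorem \ref{thmspan}. We state three
classical theorems and extend the last one to vector-valued functions.

\begin{theoremcite}[{Szeg\H o; \cite[Sec.~IV.3]{garnett}}]\label{szego}
Let $0\leq w\in L^\infty$. If the integrals $\int_{\mathbb T}|p|^2w\,\mathrm dm$,
taken over the polynomials $p$ with $p(0)=1$, have a positive infimum, then
$w=|\eta|^2$ for an outer function $\eta\in H^\infty$.
\end{theoremcite}

\begin{theoremcite}[{Nehari--Page; \cite{page}, \cite[Sec.~2.2]{peller}}]
\label{nehari}
Let $\Gamma\colon H^2\to P_-L^2(\HH)$ be a contraction such that
$\Gamma(\chi h)=P_-(\chi\Gamma h)$ for all $h\in H^2$. Then there is
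$b\in L^\infty(\HH)$ with $\|b\|_\infty\leq1$ such that $\Gamma h=P_-(hb)$ for
all $h\in H^2$.
\end{theoremcite}

\begin{theoremcite}[{Douglas--Rudin; \cite{dr}, \cite[Sec.~V.2]{garnett}}]
\label{dr}
If $u\in L^\infty$, $|u|=1$ a.e., and $\varepsilon>0$, then
$\|\alpha u-\theta\|_\infty\leq\varepsilon$ for some inner functions $\alpha$
and $\theta$.
\end{theoremcite}

\begin{lemma}\label{lemapprox}
Let $b\in L^\infty(\HH)$, $\|b\|_\infty\leq1$, and $\varepsilon>0$. Then there
are a scalar inner function $\theta$ and $g\in H^\infty(\HH)$ such that
$\|\theta b-g\|_\infty\leq3\varepsilon$.
\end{lemma}

\begin{proof}
Since $\HH$ is separable, there are a measurable partition
$\{\sigma_k\}_{k\geq1}$ of $\mathbb T$ and vectors $v_k$ with $\|v_k\|\leq1$ such
that $\|b-v_k\|\leq\varepsilon$ a.e.\ on $\sigma_k$. Let $f_k$ be an outer
function with modulus $1$ on $\sigma_k$ and $2^{-k}\varepsilon$ elsewhere. Then
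$\sum_k|f_k|\leq1+\varepsilon$, so the series $f=\sum_kf_kv_k$ converges a.e.\
and in $L^2(\HH)$, and $f\in H^\infty(\HH)$. Define $u=f_k$ on $\sigma_k$. Then
$|u|=1$ and $\|ub-f\|_\infty\leq2\varepsilon$. Take $\alpha$ and $\theta$ from
Theorem \ref{dr}, and put $g=\alpha f$.
\end{proof}

\subsection{Results}

We begin with \eqref{main}.

\begin{theorem}[{\cite[Theorem 4.10]{gamal}}]\label{thmmain}
Let $T$ be expansive, with $\dim\ker T^*=N$ and $S_N\precd T$. Then both $T$ and
$T'$ are quasisimilar to $S_N$, and $I-T^*T\in\mathfrak S_1$.
\end{theorem}

\begin{proof}
Let $Y\in\II(S_N,T)$ have dense range, and take $X$ and $J$ from Lemmas
\ref{lemx} and \ref{lemj}. The operator $XY$ commutes with $S_N$ and has dense
range. So $XY=T_\Phi$, where $\Phi$ is a matrix over $H^\infty$ and
$\varphi=\det\Phi$ is outer. In particular, $Y$ is injective and
$\varphi(0)\neq0$.

\emph{Quasisimilarity.} By \eqref{adj}, the formula
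$Kh=J(\overline\varphi\,\Phi^{-1}h)$ defines an operator $K\colon H^2_N\to\HH$.
By \eqref{jj},
\[
KXYh=J(\overline\varphi h)=\varphi(T')^*Yh\qquad(h\in H^2_N).
\]
Since $Y$ has dense range,
\begin{equation}\label{key}
KX=\varphi(T')^*.
\end{equation}
The right-hand side is a quasiaffinity. Hence $X$ is injective and $K$ has dense
range. The quasiaffinities $X$ and $Y$ give $T\sim S_N$, and $X^*$ gives
$S_N\prec T'$. Next, \eqref{key} and $XL=S_N^*X$ imply
\[
KS_N^*X=KXL=LKX,\qquad XKX=X\varphi(T')^*=\varphi(S_N)^*X.
\]
As $X$ has dense range, $KS_N^*=LK$ and $XK=\varphi(S_N)^*$. The second equality
shows that $K$ is injective. Thus $K^*$ is a quasiaffinity in $\II(T',S_N)$, and
$T'\sim S_N$.

\emph{The trace.} Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$, and
put $y_j=Ye_j$. Then $P_Ey_j=(Xy_j)(0)=\Phi(0)e_j$. For $n\geq1$ the vectors
\[
T^ky_j=Y(\chi^ke_j)\qquad(0\leq k<n,\ 1\leq j\leq N)
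\]
are linearly independent and have norms at most $\|Y\|$. Let $\HH_n$ be their
span and $g_n>0$ their Gram determinant, and put
$d_n=\det(P_{\HH_n}T^*T|_{\HH_n})$. The images of these vectors under $T$ have
Gram determinant $d_ng_n$.

When vectors are added to a system, its Gram determinant is multiplied by the
Gram determinant of their components orthogonal to the system. We compute
$g_{n+1}$ by this rule in two ways. Adding $T^ny_1,\dots,T^ny_N$ to the basis of
$\HH_n$, we get $g_{n+1}\leq\|Y\|^{2N}g_n$ by Hadamard's inequality. Adding
$y_1,\dots,y_N$ to the basis of $T\HH_n$, and using $I-P_{T\HH_n}\geq P_E$, we get
\[
g_{n+1}\geq d_ng_n\det\bigl[(P_Ey_j,P_Ey_i)\bigr]_{i,j=1}^N
=d_ng_n|\varphi(0)|^2.
\]
Thus $d_n\leq\|Y\|^{2N}/|\varphi(0)|^2$. Since $T^*T-I\geq0$, and
$1+\sum\lambda_i\leq\prod(1+\lambda_i)$ for $\lambda_i\geq0$, the compression of
$T^*T-I$ to $\HH_n$ has trace at most $d_n-1$. The spaces $\HH_n$ increase and
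their union is dense. Consequently,
\begin{equation}\label{trace}
\tr(T^*T-I)\leq\frac{\|Y\|^{2N}}{|\varphi(0)|^2}-1,
\end{equation}
and the theorem is proved.
\end{proof}

\begin{remark}
Equality can occur in \eqref{trace}. Let $T$ be the weighted shift with weights
$a,1,1,\dots$, where $a\geq1$, and let $Y\chi^n=T^ne$ for a unit vector $e\in E$.
Then $\|Y\|=a$ and $|\varphi(0)|=1$, so both sides equal $a^2-1$.
\end{remark}

\begin{lemma}\label{lemz}
Suppose that $T$ is an expansive operator on $\HH$, $Y\in\II(S,T)$, and
$Y1\notin T\HH$. Then there is a contraction $Z\in\II(S,T)$ with
$YH^2\subset ZH^2$ such that, for every $0<t<1$, some inner function $\theta$
satisfies
\[
\|Z(\theta h)\|\geq(1-t)\|h\|\qquad(h\in H^2).
\]
\end{lemma}

\begin{proof}
The operators $S^{*n}Y^*YS^n=Y^*T^{*n}T^nY$ increase with $n$ and are uniformly
bounded. Their strong limit $A\geq0$ satisfies $S^*AS=A$. So it is a Toeplitz
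operator, $A=T_w$ with $0\leq w\in L^\infty$ \cite[Sec.~3.1]{peller}. If
$p(0)=1$, then $Yp\in Y1+T\HH$, whence
\[
\int_{\mathbb T}|p|^2w\,\mathrm dm\geq\|Yp\|^2\geq
\operatorname{dist}(Y1,T\HH)^2>0.
\]
By Theorem \ref{szego}, $w=|\eta|^2$ with $\eta$ outer. Thus
$\|Yh\|\leq\lim_n\|Y(\chi^nh)\|=\|\eta h\|$. Since $\eta H^2$ is dense in $H^2$,
the formula $Z(\eta h)=Yh$ defines a contraction $Z\in\II(S,T)$, and
$\lim_n\|Z(\chi^nh)\|=\|h\|$ for all $h\in H^2$.

Put $D=(T^*T-I)^{1/2}$ and
\[
\Gamma h=\sum_{n=0}^\infty\overline\chi^{\,n+1}DZ(\chi^nh)\qquad(h\in H^2).
\]
Summing the equalities $\|DZ(\chi^nh)\|^2=\|Z(\chi^{n+1}h)\|^2-\|Z(\chi^nh)\|^2$,
we obtain
\[
\|\Gamma h\|^2=\|h\|^2-\|Zh\|^2.
\]
Also $\Gamma(\chi h)=P_-(\chi\Gamma h)$. Take $b$ from Theorem \ref{nehari}, and
then $\theta$ and $g$ from Lemma \ref{lemapprox} with $\varepsilon=t/3$. We have
$\|\Gamma(\theta h)\|=\|P_-(h(\theta b-g))\|\leq t\|h\|$. Hence
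$\|Z(\theta h)\|^2\geq(1-t^2)\|h\|^2\geq(1-t)^2\|h\|^2$.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.12 and 4.13]{gamal}}]\label{thmspan}
Let $T$ be an expansive operator on $\HH$ with $\ker T^*\neq\{0\}$ and
$S_N\precd T$, and let $\varepsilon>0$. Then $\HH$ is the closed span of
$\max(N,2)$ subspaces $\mathcal M_j\in\Lat T$, each admitting an invertible
operator $W_j\colon H^2\to\mathcal M_j$ with
\[
W_jS=T|_{\mathcal M_j}W_j\quad\text{and}\quad
\|W_j\|\|W_j^{-1}\|\leq1+\varepsilon.
\]
\end{theorem}

\begin{proof}
Since $S_2\precd S$, we may assume that $N\geq2$. There are contractions
$Y_1,\dots,Y_N\in\II(S,T)$ whose ranges span $\HH$. If $Y_j1\in T\HH$, then
$Y_jH^2\subset T\HH$. As $T\HH$ is a proper subspace, this cannot hold for every
$j$; say $Y_11\notin T\HH$. Choose $0<t<1/3$ with
$(1+2t)/(1-3t)\leq1+\varepsilon$, and apply Lemma \ref{lemz} to $Y_1$ to get $Z$
and $\theta$. Put
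\[
W_1=Z\theta(S)+tY_2+tZ,\qquad W_j=Z\theta(S)+tY_j\quad(2\leq j\leq N).
\]
These operators belong to $\II(S,T)$, and
\[
(1-3t)\|h\|\leq\|W_jh\|\leq(1+2t)\|h\|\qquad(h\in H^2).
\]
So $\mathcal M_j=W_jH^2$ is closed and invariant, and $W_j$ satisfies the required
estimate. The closed span of the $\mathcal M_j$ contains the range of
$W_1-W_2=tZ$. It therefore contains $Y_1H^2$, and also the range of
$W_j-Z\theta(S)=tY_j$ for $j\geq2$. Hence it equals $\HH$.
\end{proof}

For the converse to Theorem \ref{thmmain} we construct an operator $K$ from the
trace condition alone.

\begin{lemma}\label{lemk}
Suppose that $T$ is expansive, $\dim E=N$, and $\tau=\tr(T^*T-I)<\infty$. Then
there is $K\in\II(S_N^*,L)$ such that $Ke=e$ for all $e\in E$.
\end{lemma}

\begin{proof}
Put $\PP_0=\{0\}$, $\PP_n=E+TE+\dots+T^{n-1}E$, and
$\Delta_n=\PP_{n+1}\ominus\PP_n$. Then $T\PP_n\subset\PP_{n+1}$ and
$L\PP_{n+1}\subset\PP_n$. Define the ``monic orthogonal polynomials''
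$R_n=P_{\Delta_n}T^n|_E$. Since $T^ne-R_ne\in\PP_n$, we have
\[
L^nR_ne=e,\qquad R_{n+1}e=P_{\Delta_{n+1}}TR_ne\qquad(e\in E).
\]
Let $\tau_n$ be the trace of the compression of $T^*T-I$ to $\Delta_n$. Then
$\sum_n\tau_n\leq\tau$ and $\|T|_{\Delta_n}\|^2\leq1+\tau_n$. Hence
$\|R_n\|^2\leq\prod_{k<n}(1+\tau_k)\leq C$, where $C=\exp\tau$.

For $h=\sum_k\chi^kh_k\in H^2_N$, with $h_k\in E$, put
\[
K_nh=\sum_{k=0}^nL^{n-k}R_nh_k.
\]
Then $K_nh=x_n$, where $x_{-1}=0$ and $x_k=Lx_{k-1}+R_nh_k$. All $x_k$ lie in
$\PP_{n+1}$, so $Lx_{k-1}\in\PP_n$ is orthogonal to $R_nh_k$. Thus
$\|x_k\|^2\leq\|x_{k-1}\|^2+C\|h_k\|^2$, and $\|K_n\|^2\leq C$. Moreover,
$K_ne=e$ for $e\in E$. Since $L^{n+1}R_n=0$,
\[
K_nS_N^*h-LK_nh=R_nh_{n+1}\to0\qquad(n\to\infty).
\]
Take for $K$ the limit of a subsequence of $\{K_n\}$ in the weak operator
topology.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.14]{gamal}}]\label{thmconv}
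Let $T$ be expansive, with $\dim\ker T^*=N$, $\mathcal R^\infty(T)=\{0\}$ and
$I-T^*T\in\mathfrak S_1$. Then $T'\sim S_N$ and $S_N\preci T\prec S_N$.
Moreover, $\dim(\mathcal M\ominus T\mathcal M)\leq N$ whenever
$\mathcal M\in\Lat T$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemx}, $X$ is a quasiaffinity, so $T\prec S_N$ and $S_N\prec T'$. A
subspace reducing $T'$ to a unitary operator is invariant for $L$ and lies in
$T'\HH=\HH\ominus E$. It is therefore contained in $\ker X=\{0\}$. Thus $T'$ is
a.c.

Take $K$ from Lemma \ref{lemk}. The operator $K^*X^*$ commutes with $S_N$, so it
equals $T_G$ for a matrix $G$ over $H^\infty$. Since $XKe=e$ on $E$, we have
$G(0)=I$. Hence $\clos K^*\HH=\clos GH^2_N=\Theta H^2_N$ for an inner $N\times N$
matrix function $\Theta$. The operator $Q=T_\Theta^*K^*$ then belongs to
$\II(T',S_N)$ and has dense range. So $QX^*=T_\Phi$, where $\Phi$ is a matrix over
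$H^\infty$ and $\varphi=\det\Phi$ is outer. We have
\[
X^*T_{\Phi^{\mathrm{Ad}}}QX^*=X^*\varphi(S_N)=\varphi(T')X^*.
\]
As $X^*$ has dense range, $X^*T_{\Phi^{\mathrm{Ad}}}Q=\varphi(T')$. Thus $Q$ is
injective, and $T'\sim S_N$.

The function $\Psi=\varphi\,(\Phi^*)^{-1}$ is bounded by \eqref{adj}. Put
$Y=Q^*T_\Psi$. Since $\Phi$ is analytic,
\[
XY=T_\Phi^*T_\Psi=T_{\Phi^*\Psi}=\varphi(S_N).
\]
So $Y$ is injective, and $X(TY-YS_N)=S_NXY-XYS_N=0$. As $X$ is injective,
$TY=YS_N$, that is, $S_N\preci T$.

Finally, suppose that $\mathcal M\in\Lat T$ and that $\mathcal M\ominus T\mathcal M$
contains a subspace $F$ of dimension $N+1$. Let $\mathcal N$ be the invariant
subspace generated by $F$. Then $\mathcal N=F\oplus T\mathcal N$, so
$T|_{\mathcal N}$ satisfies the hypotheses of the theorem with $N+1$ in place of
$N$. The preceding paragraph gives
$S_{N+1}\preci T|_{\mathcal N}\preci T\prec S_N$. This is impossible, since
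$\II(S_{N+1},S_N)$ contains no injective operator.
\end{proof}

\begin{corollary}
Let $T$ be an expansive operator on $\HH$, and let $T\sim S_N$. Then
$I-T^*T\in\mathfrak S_1$, $\dim(\mathcal M\ominus T\mathcal M)\leq N$ for all
$\mathcal M\in\Lat T$, and $\HH$ is spanned by $\max(N,2)$ invariant subspaces on
which $T$ is similar to $S$.
\end{corollary}

\begin{proof}
The adjoints of the two intertwining quasiaffinities map $\ker T^*$ and
$\ker S_N^*$ injectively into each other, so $\dim\ker T^*=N$. The relation
$T\prec S_N$ gives $\mathcal R^\infty(T)=\{0\}$. Now apply Theorems
\ref{thmmain}, \ref{thmconv} and \ref{thmspan}.
\end{proof}

\end{document}
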